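# Projective linearization of semisimple group actions on bounded domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D$ be a bounded domain in $\mathbb C^n$. By H. Cartan's theorem, $\operatorname{Aut}(D)$ is a real Lie group which acts properly on $D$. A subgroup $G$ determines a local holomorphic action of its complexification $G^{\mathbb C}$. One would like to know when this is part of a global action, and when that action is algebraic.

For compact groups the model answer is Heinzner's Complexification Theorem ([7]). Its source is Fourier analysis: holomorphic functions can be expanded in terms of finite-dimensional representations. For a non-compact simple group this tool is missing, since the Bergman space of $D$ has no non-zero finite-dimensional invariant subspace.

Huckleberry and Zaitsev ([10]) treated non-compact groups under an algebraic hypothesis. If $G$ has finitely many components and all its elements extend to birational maps, they obtain an equivariant embedding of $D$ into the projective space of a finite-dimensional representation. They verify the hypothesis for semialgebraic domains satisfying conditions on the Levi form and the Segre varieties.

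Without algebraic assumptions, the known results concern mainly the existence of a global $G^{\mathbb C}$-action, in particular for abelian and certain nilpotent groups ([8,11,12]). For non-compact semisimple groups there is a detailed theory of invariant domains in complexified symmetric spaces ([1,5,14]). It is also known that the local action of such a group need not be univalent (see [3,5]).

Here we show that for linear semisimple groups neither birationality nor any condition on the boundary is needed. It suffices that the Jacobian of the action have winding number zero along loops in $G$. Then $D$ is an open subset of a $G^{\mathbb C}$-manifold which, near any compact set, embeds equivariantly into a finite-dimensional projective space (Theorem 1). The condition is automatic if $G$ has no factor of Hermitian type. Thus the result covers every action on a bounded domain of $SL_k(\mathbb R)$ or $SO_0(k,1)$, $k\ge3$, or of a complex semisimple group regarded as a real group.

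In general the condition can be dispensed with after multiplying $D$ by a bounded symmetric domain (Theorem 2). This factor cannot always be omitted (Theorem 3).

One application concerns invariant meromorphic functions. In [10] it is shown that, for suitable semialgebraic domains, there are as many independent ones as the codimension of the complex orbits allows. We obtain this for arbitrary bounded domains with winding number zero, and show that it can fail for each simple Lie algebra of Hermitian type.

The results are stated in sections 2 and 3. The proofs combine several complex variables, unitary representations and invariant theory.

## 2. Linearizable complexifications

Throughout, $D\subset\mathbb C^n$ is a bounded domain and $G\subset\operatorname{Aut}(D)$ is a closed connected semisimple subgroup. We assume that $G$ is **linear**, and fix a connected complex semisimple group $G^{\mathbb C}$ which contains it as a real form. A $G^{\mathbb C}$-module $E$ is always finite-dimensional and algebraic, and $\mathbb P(E)$ is its space of lines.

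**Definition 2.1.** A **complexification** of the action is a connected Hausdorff complex manifold $X$ with a holomorphic $G^{\mathbb C}$-action, together with a $G$-equivariant open embedding $D\subset X$ such that $G^{\mathbb C}D=X$. It is **linearizable** if every compact subset of $X$ has a $G^{\mathbb C}$-stable open neighborhood which is equivariantly biholomorphic to a locally closed complex submanifold of $\mathbb P(E)$ for some $G^{\mathbb C}$-module $E$.

**Definition 2.2.** Let $J(g,z)$ be the complex Jacobian determinant of $g$ at $z$. The **winding homomorphism** $\nu_D\colon\pi_1(G)\to\pi_1(\mathbb C^*)=\mathbb Z$ is the map induced by $g\mapsto J(g,z)$. It does not depend on $z$.

**Theorem 1.** *If $\nu_D=0$, then the action of $G$ on $D$ has a linearizable complexification. The projective embeddings are given by holomorphic pluricanonical forms defined on all of $D$.*

A non-compact simple factor of $G$ is of **Hermitian type** if its symmetric space is a bounded symmetric domain. The rank of $\pi_1(G)$ is the number of such factors. If there are none, $\pi_1(G)$ is finite and Theorem 1 applies to every $D$.

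**Theorem 2.** *For arbitrary $\nu_D$ there is a bounded symmetric domain $B$, possibly a point, on which $G$ acts transitively, such that the diagonal action on $D\times B$ has a linearizable complexification.*

Let $d$ be the minimum over $z\in D$ of the codimension of $\mathfrak g^{\mathbb C}z=T_z(Gz)+iT_z(Gz)$ in $T_zD$.

**Theorem 3.** *Let $B$ be an irreducible bounded symmetric domain and $G=\operatorname{Aut}(B)^0$. Then $G$ acts effectively and properly on a bounded pseudoconvex domain $D$ of dimension $2\dim B+2$ in such a way that:*

1. *the action has no complexification;*
2. *$d=1$, but every $G$-invariant meromorphic function on $D$ is constant.*

**Remarks.**

1. Linearity of $G$ is necessary for an effective action to extend to a complex group.
2. The domain in Theorems 1 and 2 need not be pseudoconvex.
3. We do not assert that $X$ is Stein, or that one module $E$ serves for all compact sets. For the latter see Corollary 2.

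The proof of Theorem 1 runs as follows. In section 4 we embed a $\mathbb C^*$-bundle over the envelope of holomorphy of $D$ into a multiple of the regular representation of $G$. The lifetime of an imaginary one-parameter group can then be read off from a spectral measure. In section 5 we show that a trajectory can remain bounded for all positive time only in an elliptic direction, and that it then converges.

In section 6 this gives univalence of the local action. It also shows that the closure of every complex orbit contains a zero of the moment map, by a version of the argument of Kempf and Ness ([13]).

In section 7 we integrate powers of matrix coefficients against finite-dimensional representations. Near a zero of the moment map these integrals can be evaluated by Laplace's method, and they give an embedding. For compact groups, the relation between such zeros and invariant sections goes back to Guillemin and Sternberg ([6]). Section 8 assembles the local embeddings, and section 9 contains the proof of Theorem 3.

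## 3. Invariant functions and algebraic extensions

There are at most $d$ analytically independent $G$-invariant meromorphic functions on $D$. Theorem 1 allows us to apply Rosenlicht's theorem ([18]), in the same way as in [10].

**Corollary 1.** *If $\nu_D=0$, then $D$ carries $d$ analytically independent $G$-invariant meromorphic functions.*

When $d=0$, for instance if some orbit is a real hypersurface, we get an algebraic model for the whole domain. In that model the automorphisms are birationally extendible, and the action has an algebraic extension in the sense of [10].

**Corollary 2.** *If $\nu_D=0$ and $d=0$, then $D$ is equivariantly biholomorphic to an open subset of an affine algebraic $G^{\mathbb C}$-variety.*

Let $K$ be a maximal compact subgroup of $G$. Properness alone gives $2n\ge\dim_{\mathbb R}G/K$. Our proof produces a totally real orbit in the envelope of holomorphy, which doubles this bound on $n$.

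**Corollary 3.** *If $\nu_D=0$, then $n\ge\dim_{\mathbb R}G/K$.*

The corollaries are proved in section 8.

## 4. An equivariant embedding into Hilbert space

In sections 4–7 we assume $\nu_D=0$.

Let $p\colon M\to\mathbb C^n$ be the envelope of holomorphy of $D$ ([9], section 5.4). It is a connected Stein Riemann domain containing $D$, and restriction $\mathcal O(M)\to\mathcal O(D)$ is an isomorphism of Fréchet algebras. Hence $p$ is bounded and the action of $G$ extends to $M$.

We use $p$ to define the volume element $dV$ and the Jacobian $J(g,z)$ on $M$. Let $\delta(z)$ be the radius of the largest ball about $p(z)$ over which $p$ has a section through $z$. The function $\delta$ is bounded and continuous, and $-\log\delta$ is plurisubharmonic.

Fix a Haar measure on $G$; it is bi-invariant. Let $\|g\|$ be the norm of $g$ in a faithful matrix representation. Positive constants are denoted by $c,c'$ and may change from line to line.

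**Lemma 4.1.** *Let $C\subset M$ be compact.*

1. *The function $g\mapsto\sup_{z\in C}|J(g,z)|$ is in $L^2(G)$.*
2. *One has $\delta(gz)\ge c|J(g,z)|^2$ for all $g\in G$ and $z\in C$.*

**Proof.** The extension operator $\mathcal O(D)\to\mathcal O(M)$ is continuous. So there is a compact set $C'\subset D$ with $\sup_C|f|^2\le c\int_{C'}|f|^2dV$ for all $f\in\mathcal O(M)$. By Fubini's theorem,
$$
\int_G\int_{C'}|J(g,z)|^2\,dV\,dg=\int_G\operatorname{vol}(gC')\,dg\le\operatorname{vol}(D)\cdot\operatorname{meas}\{h\in G: hC'\cap C'\ne\emptyset\}.
$$
This is finite because the action on $D$ is proper, which proves 1.

The maps $p\circ g$ are uniformly bounded. Their first and second derivatives are therefore uniformly bounded near $C$. In particular the smallest singular value $\sigma$ of $d(p\circ g)(z)$ is at least $c|J(g,z)|$. By the inverse function theorem, $p\circ g$ has a local inverse on the ball of radius $c'\sigma^2$ about $p(gz)$. Composing it with $g$ gives a section of $p$ through $gz$. **QED**

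**Lemma 4.2.** *There are a Hilbert space $\mathcal K=\mathbb C\oplus\mathbb C^n\oplus\mathcal K'$ and an injective holomorphic map $k=(1,p,k')\colon M\to\mathcal K$ such that:*

1. *$\|k\|\le c\,\delta^{-n-1}$;*
2. *if $k(z_i)$ converges in norm, then $z_i$ has a convergent subsequence in $M$.*

**Proof.** Let $\mathcal A=\mathcal O(M)\cap L^2(\delta^2dV)$, let $\mathcal K'$ be its dual, and let $k'(z)$ be evaluation at $z$. The mean value inequality on the ball of radius $\delta(z)/2$ gives 1.

Apply the Ohsawa–Takegoshi theorem for Stein manifolds ([16]) successively to the $n$ bounded components of $p-p(z)$, with the plurisubharmonic weight $-2\log\delta$. It gives $f\in\mathcal A$ with $f(z)=1$, with $f=0$ at the other points of $p^{-1}(p(z))$, and with $\|f\|\le c\,\delta(z)$, where $c$ is independent of $z$. Hence $k$ is injective and $\|k'\|\ge c'/\delta$.

Suppose that $k(z_i)$ converges. Then $p(z_i)$ tends to some point $a$, and $\delta(z_i)\ge3r$ for some $r>0$. For large $i$ the point $z_i$ lies on a sheet over the ball of radius $r$ about $a$, and $\delta\ge r$ on this sheet. If one sheet contains infinitely many terms, we are done.

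Otherwise a subsequence lies on pairwise disjoint sheets. Along it $f(z_i)\to0$ for every $f\in\mathcal A$, by the mean value inequality. The limit of $k'(z_i)$ is then zero, contrary to $\|k'\|\ge c'/\sup\delta$. **QED**

Put $j=J^{2n+3}$ and $\hat M=\mathbb C^*\times M$, with the action
$$
g(\lambda,z)=(\lambda j(g,z),gz).
$$
Let $\mathcal H=L^2(G,\mathcal K)$, with the unitary representation $(R_hw)(g)=w(gh)$. Its matrix coefficients vanish at infinity, so an unbounded subgroup fixes no non-zero vector. For $w\in\mathcal H$, let $w^0\in L^2(G)$ be the component in the first summand of $\mathcal K$. Define
$$
v(z)(g)=j(g,z)\,k(gz).
$$

**Proposition 4.1.**

1. *The map $(\lambda,z)\mapsto\lambda v(z)$ is an equivariant injective holomorphic immersion of $\hat M$ into $\mathcal H$.*
2. *If $\lambda_iv(z_i)\to w$ in $\mathcal H$ and $w^0\neq0$, then $(\lambda_i,z_i)$ converges in $\hat M$.*
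3. *There is $\varepsilon>0$, depending only on $G$, such that $|\langle R_gv(z),v(z')\rangle|\le c\|g\|^{-\varepsilon}$, locally uniformly in $z$ and $z'$.*

**Proof.** By Lemmas 4.1 and 4.2, $\|v(z)(g)\|\le c|J(g,z)|$ for $z$ in a compact set $C$. Thus $v$ is a holomorphic map into $\mathcal H$. The chain rule gives $R_hv(z)=j(h,z)v(hz)$. The function $\lambda v(z)$ and its derivatives in $(\lambda,z)$ are continuous on $G$. Evaluating them at $g=1$ proves 1.

In 2, any subsequence has a further subsequence which converges almost everywhere on $G$. Choose a point of convergence $g$ with $w^0(g)\ne0$. Dividing by the first component shows that $k(gz_i)$ converges. So $z_i$ has a convergent subsequence, along which $\lambda_i$ has a non-zero limit. By injectivity the limit in $\hat M$ is determined by $w$. This proves 2.

For 3, take $C$ to be $K$-stable. Then $\|v(z)(g)\|\le\phi(g)$ for $z\in C$, where $\phi\in L^2(G)$ is right $K$-invariant. Indeed, one may take $\phi(g)=c\sup_{\kappa\in K,\,z\in C}|J(g\kappa,z)|$, by Lemma 4.1 and the chain rule. For such functions
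$$
\langle R_g\phi,\phi\rangle\le\Xi(g)\|\phi\|^2,
$$
where $\Xi$ is Harish-Chandra's spherical function ([4]). Finally, $\Xi(g)\le c\|g\|^{-\varepsilon}$. **QED**

From now on we identify $\hat M$ with its image in $\mathcal H$.

Since $\nu_D=0$, there is a continuous branch of $\log J$ on $G\times M$ with $\log J(1,z)=0$. It is an additive cocycle. Each isotropy group $G_z$ is compact by Proposition 4.1, and $\log J(\cdot,z)$ is a homomorphism from $G_z$ to $\mathbb C$. Therefore
$$
J(g,z)=1\quad\text{and}\quad R_gv(z)=v(z)\qquad\text{for }g\in G_z. \tag{4.1}
$$

## 5. Imaginary one-parameter groups

Every $Z\in\mathfrak g^{\mathbb C}$ defines a holomorphic vector field $Z_M$ on $M$, which depends complex linearly on $Z$. For $a\in G^{\mathbb C}$ we write
$$
z\xrightarrow{a}z'
$$
if there are a piecewise smooth path $a(t)$ from $1$ to $a$ and a solution of $\dot z=(\dot aa^{-1})_M(z)$ from $z$ to $z'$. This means that $(1,z)$ and $(a,z')$ lie on one leaf of the foliation of $G^{\mathbb C}\times M$ defined by the local action. Arrows can be composed and inverted, and $z\xrightarrow{g}gz$ for $g\in G$.

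The same definitions apply to $\hat M$. Solutions on $M$ lift to $\hat M$, since the equation for $\lambda$ is linear. The local action is holomorphic, so the points of $\hat M$ are analytic vectors of $\mathcal H$.

For $Y\in\mathfrak g$ write $R_{\exp uY}=e^{iuA_Y}$, with $A_Y$ self-adjoint. Let $\sigma_{w,Y}$ be the spectral measure of $w\in\mathcal H$ for $A_Y$, and put
$$
\Lambda_w(Y)=\int e^{-2x}\,d\sigma_{w,Y}(x)\in[0,\infty].
$$
When finite, this equals $\|e^{-A_Y}w\|^2$. We call $Y$ **non-negative on $w$** if $\sigma_{w,Y}$ is supported in $[0,\infty)$. We call $Y$ **elliptic** if $\exp\mathbb RY$ is relatively compact.

**Lemma 5.1.** *Let $w\in\hat M$ and $t\geq0$. The trajectory of $iY$ starting at $w$ exists on $[0,t]$ if and only if $\Lambda_w(tY)<\infty$. Its value at time $t$ is then $e^{-tA_Y}w$.*

**Proof.** Suppose that the trajectory exists. Its translates by $\exp\mathbb RY$ give a holomorphic extension of $u\mapsto e^{iuA_Y}w$ to a neighborhood of the strip $0\le\operatorname{Im}u\le t$. Apply the spectral projections of $A_Y$ for bounded intervals and use the identity theorem. It follows that $w$ is in the domain of $e^{-tA_Y}$ and that the value at $it$ is $e^{-tA_Y}w$.

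Conversely, let $\Lambda_w(tY)<\infty$, and suppose that the trajectory exists only on $[0,t_0)$ with $t_0\le t$. As $s\uparrow t_0$, the vectors $e^{-sA_Y}w$ converge to $e^{-t_0A_Y}w$. The first component $e^{-t_0A_Y}w^0$ of this limit is non-zero. By Proposition 4.1 the trajectory has a limit in $\hat M$, so it can be continued. This is a contradiction. **QED**

The next lemma is a variant of a result of Beltiţă and Neeb ([2], Theorem 7.8).

**Lemma 5.2.** *Let $w\in\mathcal H$ be a non-zero analytic vector with $\Lambda_w(Y)<\infty$. Then every real eigenvalue $\alpha$ of $\operatorname{ad}Y$ satisfies $|\alpha|<\pi$.*

**Proof.** Let $[Y,W]=\alpha W$ with $\alpha\ne0$ and $0\ne W\in\mathfrak g$. Then $W$ is nilpotent, so $\exp\mathbb RW$ is unbounded and has no non-zero fixed vector. By the classification of unitary representations of the $ax+b$ group, $\mathcal H$ is a direct sum of copies of $L^2(\mathbb R)$ on which $\exp uY$ acts by $\varphi(x)\mapsto\varphi(x+u)$ and $A_W$ is multiplication by $\pm e^{\alpha x}$.

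Let $\varphi\ne0$ be a component of $w$. Since $\Lambda_w(Y)<\infty$, it is the boundary value of a function in the Hardy space $H^2$ of the strip $0<\operatorname{Im}x<1$. Therefore
$$
\int\frac{\log|\varphi(x)|}{\cosh\pi x}\,dx>-\infty .
$$
Since $w$ is analytic, $\varphi(x)\exp(\eta e^{\alpha x})$ is in $L^2(\mathbb R)$ for some $\eta>0$. The integral of the logarithm of its modulus against $dx/\cosh\pi x$ is thus bounded above. Subtracting, we find that $e^{\alpha x}/\cosh\pi x$ is integrable. Hence $|\alpha|<\pi$. **QED**

**Lemma 5.3.** *Let $Y$ be elliptic and non-negative on $w\in\hat M$. Then, as $t\to\infty$, the trajectory $e^{-tA_Y}w$ converges in $\hat M$ to a fixed point of $\exp\mathbb RY$.*

**Proof.** The trajectory exists by Lemma 5.1. In $\mathcal H$ it converges to the projection of $w$ onto $\ker A_Y$. By Proposition 4.1 it suffices to bound $\|e^{-tA_Y}w^0\|$ from below.

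Write $e^{-tA_Y}w=\lambda_tv(z_t)$. Its first component is $g\mapsto\lambda_tj(g,z_t)$. Because $\nu_D=0$, this has a smooth logarithm $\ell(g,t)$ on $G\times[0,\infty)$. The function $\ell(g\exp uY,t)$ is holomorphic in $u+it$.

Let $T$ be the closure of $\exp\mathbb RY$, with normalized Haar measure. The Cauchy–Riemann equation gives
$$
\frac d{dt}\int_T\ell(g\tau,t)\,d\tau=i\,\frac d{du}\Big|_{u=0}\int_T\ell(g\tau\exp uY,t)\,d\tau=0 .
$$
By Jensen's inequality,
$$
\|e^{-tA_Y}w^0\|^2=\int_G\int_Te^{2\operatorname{Re}\ell(g\tau,t)}\,d\tau\,dg\ \ge\ \int_G\exp\Big(2\operatorname{Re}\int_T\ell(g\tau,0)\,d\tau\Big)dg .
$$
The right side is positive and independent of $t$. **QED**

**Proposition 5.1.** *If $Y$ is non-negative on some $w\in\hat M$, then $Y$ is elliptic.*

**Proof.** Let $Y=Y_e+Y_h+Y_n$ be the Jordan decomposition into commuting elliptic, hyperbolic and nilpotent parts. Let $T$ be the closure of $\exp\mathbb RY_e$, and decompose $w=\sum w_\chi$ according to the characters of $T$.

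Each $w_\chi$ is an analytic vector, being a weighted average of translates of $w$ over a compact group. Also $Y$ is non-negative on $w_\chi$, and $A_{Y_e}$ is a scalar on the $\chi$-isotypic subspace. So the spectral measure of $w_\chi$ for $Y_h+Y_n$ has support bounded below. Hence $\Lambda_{w_\chi}(t(Y_h+Y_n))<\infty$ for all $t>0$. Applying Lemma 5.2 to a non-zero $w_\chi$ gives $Y_h=0$.

Suppose that $Y_n\ne0$, and put $A=A_{Y_n}$. For a smooth vector $w'$, for $W\in\mathfrak g$ and for $\varphi\in C_c^\infty(\mathbb R)$, Fourier inversion gives
$$
\varphi(A)\,dR(W)w'=\sum_{s\ge0}\frac{(-i)^s}{s!}\,dR\big((\operatorname{ad}Y_n)^sW\big)\,\varphi^{(s)}(A)w' .
$$
The sum is finite. Thus $dR(W)$ does not enlarge the spectral support of $w'$ with respect to $A$.

It follows that $A$ is bounded below on the closure of $dR(U(\mathfrak g^{\mathbb C}))w_\chi$. This subspace is $G$-invariant because $w_\chi$ is analytic. By the Jacobson–Morozov theorem, $Y_n$ is conjugate to all its positive multiples. So in fact $A\ge0$ on this subspace. As this holds for all $\chi$, we have $A\ge0$ on the closed invariant subspace $\mathcal H_w$ generated by $w$.

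Complete $Y_n$ to an $\mathfrak{sl}_2$-triple with opposite nilpotent element $Y_-$. Then $-Y_-$ is conjugate to $Y_n$, so $A_{-Y_-}\ge0$ on $\mathcal H_w$. The elliptic element $Y_n-Y_-$ is therefore non-negative on $w$. Lemma 5.3 gives $w_\infty\in\hat M\cap\mathcal H_w$ with
$$
\langle A_{Y_n}w_\infty,w_\infty\rangle+\langle A_{-Y_-}w_\infty,w_\infty\rangle=0 .
$$
Both operators are non-negative on $\mathcal H_w$, so $A_{Y_n}w_\infty=0$. Thus the unbounded group $\exp\mathbb RY_n$ fixes a non-zero vector, a contradiction. **QED**

We also use the above notation for vectors in a finite direct sum $\mathcal H^r$.

**Lemma 5.4.** *Let $w\in\mathcal H^r$. The set of $Y\in\mathfrak g$ which are non-negative on $w$ is closed. If it meets a linear subspace $\mathfrak m\subset\mathfrak g$ only in $0$, then all the sets $\{Y\in\mathfrak m:\Lambda_w(Y)\le c\}$ are compact.*

**Proof.** The Fourier transform of $\sigma_{w,Y}$ is $\langle R_{\exp uY}w,w\rangle$. Hence $\sigma_{w,Y}$ depends weakly continuously on $Y$. This gives the first assertion and shows that $\Lambda_w$ is lower semicontinuous.

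Suppose that $Y_i\in\mathfrak m$, $\Lambda_w(Y_i)\le c$, $|Y_i|\to\infty$ and $Y_i/|Y_i|\to Y$. Since $\Lambda_w$ is convex on rays, semicontinuity gives $\Lambda_w(tY)\le\max(c,\|w\|^2)$ for all $t\ge0$. So $Y$ is non-negative on $w$, a contradiction. **QED**

## 6. Univalence and zeros of the moment map

The right logarithmic derivative of $Y\mapsto\exp iY$ in the direction $Y'\in\mathfrak g$ is
$$
\frac{\cos(\operatorname{ad}Y)-1}{\operatorname{ad}Y}\,Y'+i\,S_YY',\qquad S_Y=\frac{\sin(\operatorname{ad}Y)}{\operatorname{ad}Y}. \tag{6.1}
$$
By Lemma 5.2, $S_Y$ is invertible whenever $\Lambda_w(Y)<\infty$ for some $w\in\hat M$.

**Lemma 6.1.** *Every non-empty open set $U\subset M$ contains points $z_1,\dots,z_r$ such that no $Y\ne0$ is non-negative on all the vectors $v(z_i)$.*

**Proof.** Suppose not. By Lemma 5.4 and compactness of the unit sphere in $\mathfrak g$, some $Y\neq0$ is non-negative on all of $v(U)$. By the identity theorem, $\hat M$ lies in the spectral subspace $\{A_Y\ge0\}$.

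By Proposition 5.1 and Lemma 5.3, the closure $T$ of $\exp\mathbb RY$ is compact and fixes a point $w\in\hat M$. The tangent space $T_w\hat M\subset\mathcal H$ lies in the same spectral subspace. So the eigenvalues of $A_Y$ on it are non-negative. By (4.1), $T$ acts on it with determinant one, so all these eigenvalues vanish.

A compact group can be linearized near a fixed point. Hence $T$ acts trivially on $M$, and $Y=0$, a contradiction. **QED**

**Proposition 6.1.** *If $z\xrightarrow{1}z'$, then $z=z'$.*

**Proof.** The loop in $G^{\mathbb C}$ which leads from $z$ to $z'$ can be lifted from every point of a neighborhood of $z$. Choose $z_1,\dots,z_r$ in this neighborhood as in Lemma 6.1, with $z_1=z$. Put $w=(v(z_1),\dots,v(z_r))$, and let $\Omega$ be the leaf through $(1,w)$ in $G^{\mathbb C}\times\hat M^r$. It suffices to show that $(1,w)$ is the only point of $\Omega$ over $1\in G^{\mathbb C}$.

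By Lemma 5.1 the set $\mathcal T=\{Y:\Lambda_w(Y)<\infty\}$ is open, and we have a smooth map
$$
\Theta\colon G\times\mathcal T\to\Omega,\qquad\Theta(g,Y)=(g\exp iY,\ R_ge^{-A_Y}w).
$$
By (6.1) it is a local diffeomorphism, so its image is open.

Suppose that $\Theta(g_s,Y_s)$ converges in $\Omega$. Then $\Lambda_w(Y_s)=\|R_{g_s}e^{-A_{Y_s}}w\|^2$ is bounded. By Lemma 5.4 a subsequence of $Y_s$ converges in $\mathcal T$. Along it $g_s$ converges in $G$, since $g_s\exp iY_s$ converges. So the image of $\Theta$ is closed, and $\Theta$ is surjective.

Finally, let $g\exp iY=1$ with $Y\in\mathcal T$. Then $e^{i\operatorname{ad}Y}$ preserves $\mathfrak g$, so it equals its complex conjugate $e^{-i\operatorname{ad}Y}$. Thus $\operatorname{ad}Y$ is diagonalizable with eigenvalues in $\pi\mathbb Z$. By Lemma 5.2, $Y=0$, and then $g=1$. **QED**

We now use the construction of Palais ([17]). Let $X$ be the quotient of $G^{\mathbb C}\times M$ by the relation
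$$
(a,z)\sim(b,z')\quad\Longleftrightarrow\quad z\xrightarrow{b^{-1}a}z' .
$$
By Proposition 6.1 each map $z\mapsto[a,z]$ is injective. Solutions of differential equations depend holomorphically on initial values, so the transition maps are biholomorphisms between open subsets of $M$. These charts make $X$ a connected complex manifold, **not yet known to be Hausdorff**.

The group $G^{\mathbb C}$ acts holomorphically on $X$ by multiplication in the first factor. The map $z\mapsto[1,z]$ identifies $M$ with an open $G$-stable subset, and $G^{\mathbb C}M=X$. For $z,z'\in M$, the equality $az=z'$ in $X$ means exactly $z\xrightarrow{a}z'$.

The zero set of the moment map is
$$
M_0=\{z\in M:\ \langle A_Yv(z),v(z)\rangle=0\ \text{ for all }Y\in\mathfrak g\}.
$$
It is $G$-stable.

**Proposition 6.2.** *The closure of every $G^{\mathbb C}$-orbit in $X$ meets $M_0$.*

**Proof.** Among the points of $M$ in the given orbit closure, choose $z$ so that the compact group $G_z$ has the largest possible rank. Let $T$ be a maximal torus of $G_z$, and let $\mathfrak z=\mathfrak t\oplus\mathfrak m$ be the centralizer of $\mathfrak t$ in $\mathfrak g$. Put $w=v(z)$. By (4.1), $T$ fixes $w$.

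Suppose that some non-zero $Y\in\mathfrak m$ is non-negative on $w$. By Proposition 5.1 and Lemma 5.3, the orbit closure then contains a point of $M$ fixed by $T$ and by $\exp\mathbb RY$. This contradicts the choice of $z$.

By Lemma 5.4, therefore, $\Lambda_w$ attains its minimum on $\mathfrak m$ at some $Y$. This is also a minimum on $\mathfrak z$, since $\Lambda_w|_{\mathfrak z}$ is invariant under translation by $\mathfrak t$. By Lemma 5.1, $w'=e^{-A_Y}w$ lies in $\hat M$ over a point $z'\in G^{\mathbb C}z$, and $\Lambda_w$ is smooth near $Y$. Formula (6.1) gives, for $Y'\in\mathfrak z$,
$$
0=d\Lambda_w(Y)Y'=-2\langle A_{S_YY'}w',w'\rangle .
$$
The invertible operator $S_Y$ preserves $\mathfrak z$. So the linear form $W\mapsto\langle A_Ww',w'\rangle$ vanishes on $\mathfrak z$. It also vanishes on $[\mathfrak t,\mathfrak g]$, because $T$ fixes $w'$. Since $\mathfrak g=\mathfrak z\oplus[\mathfrak t,\mathfrak g]$, we have $z'\in M_0$. **QED**

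## 7. Poincaré integrals

Let $(E,\rho)$ be a $G^{\mathbb C}$-module. A **covariant of weight $m\ge1$** is a holomorphic map $P\colon M\to E$ such that
$$
j(g,z)^mP(gz)=\rho(g)P(z)\qquad\text{for }g\in G.
$$
In other words, it is an equivariant $E$-valued pluricanonical form. If $E$ is the trivial module $\mathbb C$, we call it an **invariant**.

The map $(\lambda,z)\mapsto\lambda^mP(z)$ on $\hat M$ is holomorphic and $G$-equivariant. So it intertwines the vector fields of $\mathfrak g^{\mathbb C}$. Thus $z\xrightarrow{a}z'$ implies $\lambda^mP(z')=\rho(a)P(z)$, with a factor $\lambda\ne0$ which does not depend on $P$. This has two consequences:

- $P$ defines a $G^{\mathbb C}$-equivariant holomorphic map $[P]\colon X_P\to\mathbb P(E)$ on the open set $X_P=G^{\mathbb C}\{P\ne0\}$.
- If $Q$ is an invariant of the same weight, then $P/Q$ extends to a $G^{\mathbb C}$-equivariant holomorphic map $X_Q\to E$.

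Fix $z_0\in M_0$. Put $L=G_{z_0}$, $q=\dim G/L$ and $w_0=v(z_0)/\|v(z_0)\|$. For a bounded holomorphic map $f\colon M\to E$ define
$$
P^f_m(z)=\int_G\rho(g)^{-1}f(gz)\,\langle R_gv(z),w_0\rangle^m\,dg .
$$
The norm of $\rho(g)^{-1}$ grows polynomially in $\|g\|$, and large negative powers of $\|g\|$ are integrable. By Proposition 4.1 the integral converges locally uniformly on $M$ for large $m$. A change of variable shows that it is a covariant of weight $m$. Let $Q_m$ be the invariant obtained from $E=\mathbb C$ and $f=1$.

Put $\psi(g)=\langle R_gw_0,w_0\rangle$ and $I_m=\int_G\psi^m\,dg$.

**Lemma 7.1.** *One has $I_m\sim c\,m^{-q/2}$ with $c>0$. If $u$ is a continuous function of polynomial growth on $G$ and $u=O(\operatorname{dist}(\cdot,L)^s)$ near $L$, where $s\ge0$, then*
$$
|I_m|^{-1}\int_G|u|\,|\psi|^{m-1}\,dg=O(m^{-s/2}).
$$

**Proof.** By (4.1), $\psi$ is $L$-bi-invariant and equals $1$ on $L$. By Proposition 4.1, $|\psi|<1$ off $L$ and $|\psi(g)|\le c\|g\|^{-\varepsilon}$. The integrals over the complement of a neighborhood of $L$ are therefore exponentially small.

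Let $Y$ vary in a complement of $\mathfrak l$ in $\mathfrak g$. Since $z_0\in M_0$, the linear term of $\psi(\exp Y)$ vanishes:
$$
\psi(\exp Y)=1-\tfrac12\|A_Yw_0\|^2+O(|Y|^3).
$$
The quadratic form $\|A_Yw_0\|^2$ is positive definite on this complement. Both assertions follow by substituting $Y/\sqrt m$ for $Y$ and using dominated convergence. **QED**

**Proposition 7.1.** *If $z_0,z_0'\in M_0$ lie in different $G$-orbits, there are invariants $Q,Q'$ of the same weight such that $[Q:Q']$ is defined at $z_0$ and $z_0'$ and takes different values there.*

**Proof.** Define $w_0'$ and $Q_m'$ using $z_0'$ in place of $z_0$. By Proposition 4.1,
$$
\sup_g|\langle R_gw_0',w_0\rangle|<1 .
$$
Consider the $2\times2$ matrix of values of $Q_m/\|v\|^m$ and $Q_m'/\|v\|^m$ at the two points. Its off-diagonal entries decay exponentially in $m$. By Lemma 7.1 its diagonal entries decay at most polynomially. So it is invertible for large $m$. **QED**

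Let $L^{\mathbb C}=L\exp i\mathfrak l$. This is a reductive algebraic subgroup of $G^{\mathbb C}$.

**Proposition 7.2.** *There are an invariant $Q$ with $Q(z_0)\ne0$ and a covariant $P$ of the same weight such that $F=P/Q$ is an immersion at $z_0$, and $F(z_0)$ has a closed $G^{\mathbb C}$-orbit with isotropy group $L^{\mathbb C}$.*

**Proof.** Put $F_m^f=P_m^f/Q_m$. For $z$ near $z_0$ set
$$
u(g,z)=\rho(g)^{-1}f(gz),\qquad\Psi(g,z)=\frac{\langle R_gv(z),w_0\rangle}{\langle v(z),w_0\rangle}.
$$
Then $F^f_m=\int u\Psi^m\big/\int\Psi^m$ and $\Psi(g,z_0)=\psi(g)$. At $z=z_0$ we get
$$
F_m^f=\frac1{I_m}\int u\,\psi^m,\qquad dF_m^f=\frac1{I_m}\int d_zu\;\psi^m+\frac m{I_m}\int(u-F_m^f)\,\psi^{m-1}d_z\Psi .
$$
By Cauchy's estimates, $u$, $d_zu$ and $d_z\Psi$ have polynomial growth in $g$. Since $\Psi(g,z)=1$ for $g\in L$, the differential $d_z\Psi$ vanishes on $L$. We apply Lemma 7.1 in two cases.

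First let $f$ be a constant $e\in E^L$. Then $u-e$ vanishes on $L$ and $d_zu=0$. So
$$
F_m^e(z_0)=e+O(m^{-1/2})|e|,\qquad dF^e_m(z_0)=O(1)|e|. \tag{7.1}
$$
By equivariance, $e\mapsto F^e_m(z_0)$ is a linear endomorphism of $E^L$. By (7.1) it tends to the identity.

Next let $b\colon T_{z_0}M=\mathbb C^n\to E$ be an $L$-equivariant linear map which vanishes on $\mathfrak g^{\mathbb C}z_0$, and let $f=b\circ(p-p(z_0))$. Then $u(\cdot,z_0)$ vanishes to second order along $L$, and $d_zu=b$ on $L$. So
$$
F_m^f(z_0)=O(m^{-1}),\qquad dF_m^f(z_0)=b+O(m^{-1/2}). \tag{7.2}
$$

Since $L^{\mathbb C}$ is reductive, $G^{\mathbb C}/L^{\mathbb C}$ is affine. It is therefore isomorphic to a closed orbit $G^{\mathbb C}e_1$ in some module $E_1$, where $e_1$ has isotropy group $L^{\mathbb C}$. By (7.1), for large $m$ we can choose $e\in E_1^L$ so that $F_1=F^e_m$ satisfies $F_1(z_0)=e_1$. Then $dF_1$ is injective on $\mathfrak g^{\mathbb C}z_0$, since $Ze_1=0$ implies $Z\in\mathfrak l^{\mathbb C}$.

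Every finite-dimensional $L$-module embeds in the restriction of a $G^{\mathbb C}$-module. So there are a module $E_2$ and a map $b$ as above with kernel exactly $\mathfrak g^{\mathbb C}z_0$. For the corresponding $f$, choose $e'\in E_2^L$ with $F_m^{e'}(z_0)=F_m^f(z_0)$. Then $e'=O(m^{-1})$. The map $F_2=F_m^f-F_m^{e'}$ satisfies
$$
F_2(z_0)=0,\qquad dF_2(z_0)=b+O(m^{-1/2}).
$$
By equivariance, $dF_2(z_0)$ vanishes on $\mathfrak g^{\mathbb C}z_0$. For large $m$ this is its whole kernel. Take $F=(F_1,F_2)$ and $Q=Q_m$. **QED**

We pass to a $G^{\mathbb C}$-stable neighborhood by means of orbit convexity, as in [7].

**Proposition 7.3.** *The point $z_0$ has a $G^{\mathbb C}$-stable open neighborhood $X(z_0)\subset X_Q$ which $F$ maps biholomorphically onto a locally closed submanifold of its target $E$.*

**Proof.** Put $e=F(z_0)$, and let $N$ be an $L^{\mathbb C}$-stable complement of $\mathfrak g^{\mathbb C}e$ in $E$. We use the slice theorem for the closed orbit $G^{\mathbb C}e$ ([15,19]). It gives an $L^{\mathbb C}$-stable open neighborhood $S$ of $0$ in $N$ such that $[a,x]\mapsto a(e+x)$ is an open embedding of $G^{\mathbb C}\times_{L^{\mathbb C}}S$ into $E$.

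Choose an $L$-stable neighborhood $U\subset M$ of $z_0$ on which $F$ is an embedding. Let $\beta\subset S$ be a small ball about $0$ for an $L$-invariant Hermitian norm, and put $\Sigma=U\cap F^{-1}(e+\beta)$. The $G^{\mathbb C}$-orbits are transversal to $e+\beta$. So $\Sigma$ is an $L$-stable complex submanifold, and $X(z_0)=G^{\mathbb C}\Sigma$ is open. We take $\beta$ so small that $F(\Sigma)$ is closed in $e+\beta$. By equivariance, $F$ is an immersion on $X(z_0)$.

We claim that
$$
x\in X(z_0),\quad F(x)\in e+\beta\quad\Longrightarrow\quad x\in\Sigma. \tag{7.3}
$$
Write $x=az$ with $z\in\Sigma$. By the slice theorem $a\in L^{\mathbb C}$, say $a=l\exp iY$ with $l\in L$ and $Y\in\mathfrak l$. The function $\|\exp(itY)(F(z)-e)\|^2$ is convex in $t$. So the curve $\exp(itY)F(z)$ stays in $e+\beta$ for $0\le t\le1$. The vector field of $iY$ is tangent to the closed submanifold $F(\Sigma)$. Hence the curve stays in $F(\Sigma)$ and lifts to a trajectory in $\Sigma$. This gives $\exp(iY)z\in\Sigma$ and proves (7.3).

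By (7.3) and equivariance, $F$ is injective on $X(z_0)$. Suppose that $x_i,x\in X(z_0)$ and $F(x_i)\to F(x)$. After a translation we may assume $x\in\Sigma$. By transversality there are $a_i\to1$ in $G^{\mathbb C}$ with $a_iF(x_i)\in e+\beta$ for large $i$. By (7.3), $a_ix_i\in\Sigma$. Hence $a_ix_i\to x$, and so $x_i\to x$. **QED**

## 8. The proofs of Theorems 1 and 2 and of the corollaries

**Proof of Theorem 1.** We first show that for any $z,z'\in M$ there are a covariant $P$ and $G^{\mathbb C}$-stable open sets $V\ni z$ and $V'\ni z'$ in $X_P$ such that
$$
x_i\in V,\quad x\in V',\quad[P](x_i)\to[P](x)\quad\Longrightarrow\quad x_i\to x. \tag{8.1}
$$
Moreover, if $z=z'$, then $[P]$ can be taken to be an immersion on $V$.

By Proposition 6.2, choose $z_0,z_0'\in M_0$ in the orbit closures of $z$ and $z'$, with $z_0=z_0'$ if $z=z'$. Every $G^{\mathbb C}$-stable open neighborhood of $z_0$ contains $z$, and likewise for $z_0'$ and $z'$. There are two cases.

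- If $Gz_0=Gz_0'$, take $V=V'=X(z_0)$ and the covariant $(Q,QF)$ from Propositions 7.2 and 7.3.
- Otherwise take the covariant $(Q,Q')$ from Proposition 7.1. Let $V$ and $V'$ be the preimages of discs in $\mathbb P_1$ with disjoint closures about the two values. The hypothesis of (8.1) is then never satisfied.

Now let $U\subset M$ be a relatively compact domain. Cover $\overline U\times\overline U$ by finitely many products $V\times V'$ as above. Include enough of those arising from pairs $(z,z)$ to cover the diagonal. Let $P_1,\dots,P_r$ be the corresponding covariants. Choose $n_1,\dots,n_r$ so that all $P_s^{\otimes n_s}$ have the same weight, and put
$$
\Phi=[P_1^{\otimes n_1}\oplus\dots\oplus P_r^{\otimes n_r}].
$$
This map is holomorphic and equivariant on $G^{\mathbb C}U$. On $X_{P_s}$ one recovers $[P_s]$ from $\Phi$ by a linear projection followed by the inverse of a Veronese embedding. In particular $\Phi$ is an immersion on $G^{\mathbb C}U$.

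Suppose that $x_i,x\in G^{\mathbb C}U$ and $\Phi(x_i)\to\Phi(x)$. Each pair $(x_i,x)$ lies in one of the finitely many products $V\times V'$, since the factors are $G^{\mathbb C}$-stable. So (8.1) gives $x_i\to x$. Points of $X$ are closed, so applying this to constant sequences shows that $\Phi$ is injective. Thus $\Phi$ maps $G^{\mathbb C}U$ biholomorphically onto a locally closed submanifold of a projective space.

Any two points of $X$, and any compact subset, lie in a set of the form $G^{\mathbb C}U$. Hence $X$ is Hausdorff, and $G^{\mathbb C}D\subset X$ is a linearizable complexification. **QED**

**Proof of Theorem 2.** Let $B_1,\dots,B_r$ be the bounded symmetric domains of the Hermitian factors of $G$, in their circular realizations. The center of $K$ has dimension $r$. The circle in it which belongs to the $s$-th factor acts on $B_s$ by non-trivial scalar rotations, and acts trivially on the other domains. So the homomorphisms $\nu_{B_s}$ form a basis of $\operatorname{Hom}(\pi_1(G),\mathbb Q)$.

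Replacing $B_s$ by its complex conjugate changes the sign of $\nu_{B_s}$. After such replacements we have
$$
a\nu_D+\sum_sb_s\nu_{B_s}=0
$$
with integers $a>0$ and $b_s\ge0$. Let $B$ be the product of those $B_s$ for which $b_s>0$.

The diagonal action on $D'=D^a\times\prod B_s^{b_s}$ is effective and proper, and $\nu_{D'}=0$. The envelope of holomorphy of $D'$ is $M'=M^a\times\prod B_s^{b_s}$. Let $X'=G^{\mathbb C}M'$ be the manifold constructed in the proof of Theorem 1.

The diagonal copy $\Delta$ of $M\times B$ is a closed $G$-stable complex submanifold of $M'$. It is therefore stable under the local $G^{\mathbb C}$-action, so $G^{\mathbb C}\Delta\cap M'=\Delta$. It follows that $G^{\mathbb C}\Delta$ is a closed submanifold of $X'$. Its open subset $G^{\mathbb C}(D\times B)$ is the required complexification. **QED**

**Proof of Corollary 1.** Take $U\subset D$ and $\Phi$ as in the proof of Theorem 1. The Zariski closure $V$ of $\Phi(G^{\mathbb C}U)$ is an irreducible $G^{\mathbb C}$-variety. By Rosenlicht's theorem ([18]) and generic smoothness, there are invariant rational functions on $V$ whose differentials, at a generic point, have the tangent space of the orbit as their common kernel.

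Their pull-backs are rational expressions in the components of a covariant. So they are invariant meromorphic functions on all of $D$. Since $\Phi$ is an equivariant immersion, their differentials have common kernel $\mathfrak g^{\mathbb C}z$ at a generic point $z\in U$. Hence $d$ of them are independent. **QED**

**Proof of Corollary 2.** Since $d=0$, there is an open orbit $G^{\mathbb C}z$ in $X$. Any two invariants of the same weight are therefore linearly dependent. By Propositions 6.2 and 7.1, $M_0$ is a single orbit $Gz_0$, and $X=X(z_0)$. So $F$ embeds all of $X$ into $E$.

By the identity theorem, $F(X)$ lies in the Zariski closure $V$ of $G^{\mathbb C}F(z)$. This is an affine $G^{\mathbb C}$-variety of dimension $n$. The map $F$ lifts equivariantly to the normalization of $V$. The lift is an injective holomorphic map between normal spaces of the same dimension, hence an open embedding. **QED**

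**Proof of Corollary 3.** By Proposition 6.2 there is a point $z_0\in M_0$. By Proposition 7.2 its $G^{\mathbb C}$-orbit has complex dimension $\dim_{\mathbb R}G/L$. Since $L$ is compact, this is at least $\dim_{\mathbb R}G/K$. **QED**

## 9. The proof of Theorem 3

Take $B$ in its Harish-Chandra realization, inside its compact dual $\hat B$. For $\eta=(\eta_1,\eta_2)\in B\times B$ put
$$
\gamma(g,\eta)=\log\frac{J(g,\eta_1)}{J(g,\eta_2)},
$$
using the branch which vanishes on the diagonal. This is an additive cocycle, holomorphic in $\eta$.

Let $k_B$ be the Bergman kernel of $B$. It extends continuously and without zeros to $B\times\overline B$, where $\overline B$ is the closure of $B$, and $k_B(\cdot,0)$ is constant. Its transformation law gives
$$
e^{\gamma(g,\eta)}=k_B(\eta_1,g^{-1}0)\big/k_B(\eta_2,g^{-1}0).
$$
So $r(\eta)=\sup_g\operatorname{Re}\gamma(g,\eta)$ is finite, continuous, non-negative and plurisubharmonic. The cocycle identity gives $r(g\eta)=r(\eta)-\operatorname{Re}\gamma(g,\eta)$. Therefore
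$$
D=\{(\eta,x_1,x_2)\in B\times B\times\mathbb C^2:\ |x_1|<e^{-r(\eta)},\ |x_2|<e^{-\sqrt2\,r(\eta)}\}
$$
is a bounded pseudoconvex domain. The group $G$ acts on it effectively and properly by
$$
g(\eta,x_1,x_2)=\big(g\eta,\ e^{\gamma(g,\eta)}x_1,\ e^{\sqrt2\,\gamma(g,\eta)}x_2\big).
$$
The component of the vector field of $Z\in\mathfrak g^{\mathbb C}$ along the fibres is
$$
\big(\operatorname{div}Z(\eta_1)-\operatorname{div}Z(\eta_2)\big)\,\xi,\qquad\xi=x_1\partial_{x_1}+\sqrt2\,x_2\partial_{x_2}. \tag{9.1}
$$

Let $\eta_1\ne\eta_2$. The isotropy groups of these two points of $\hat B$ are parabolic, so they contain a common maximal torus of $G^{\mathbb C}$. This torus acts on the lines $\det T_{\eta_1}\hat B$ and $\det T_{\eta_2}\hat B$ by different characters. Indeed, in the anticanonical embedding the two points are distinct lines of extremal weight, and extremal weights have multiplicity one.

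We can therefore choose $Z$ in the Lie algebra of this torus with $\exp2\pi iZ=1$, such that the coefficient in (9.1) is an integer $s\ne0$. On the fibre of $D$ over $\eta$, which is a bidisc, $Z$ acts as $s\xi$.

The flow of $iZ$ preserves this bidisc. At time $2\pi$ it multiplies $x_2$ by $e^{2\pi i\sqrt2 s}\ne1$. In a complexification it would be the identity. This proves 1.

By the Bruhat decomposition, $G^{\mathbb C}$ has a dense orbit in $\hat B\times\hat B$. Together with (9.1), this shows that $\mathfrak g^{\mathbb C}z$ has dimension $2\dim B+1$ at a generic point $z\in D$. Thus $d=1$.

Let $f$ be an invariant meromorphic function on $D$. Its restriction to a generic fibre is annihilated by $\xi$. It is then invariant under a dense subgroup of the rotation torus of the bidisc, hence under the whole torus, and so it is constant. Therefore $f$ is a meromorphic function on $B\times B$ annihilated by $\mathfrak g^{\mathbb C}$. Because of the dense orbit, $f$ is constant. This proves 2. **QED**

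## References

[1] D. N. Akhiezer and S. G. Gindikin, *On Stein extensions of real symmetric spaces,* Math. Ann., **286** (1990), 1–12.

[2] D. Beltiţă and K.-H. Neeb, *Holomorphic extension of one-parameter operator groups,* arXiv:2304.09597.

[3] E. Casadio Tarabusi, A. Iannuzzi and S. Trapani, *Globalizations, fiber bundles, and envelopes of holomorphy,* Math. Z., **233** (2000), 535–551.

[4] M. Cowling, U. Haagerup and R. Howe, *Almost $L^2$ matrix coefficients,* J. Reine Angew. Math., **387** (1988), 97–110.

[5] L. Geatti and A. Iannuzzi, *On univalence of equivariant Riemann domains over the complexification of a non-compact, Riemannian symmetric space,* arXiv:math/0612169.

[6] V. Guillemin and S. Sternberg, *Geometric quantization and multiplicities of group representations,* Invent. Math., **67** (1982), 515–538.

[7] P. Heinzner, *Geometric invariant theory on Stein spaces,* Math. Ann., **289** (1991), 631–662.

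[8] P. Heinzner and A. Iannuzzi, *Integration of local actions on holomorphic fiber spaces,* Nagoya Math. J., **146** (1997), 31–53.

[9] L. Hörmander, *An introduction to complex analysis in several variables,* 3rd ed., North-Holland, (1990).

[10] A. Huckleberry and D. Zaitsev, *Actions of groups of birationally extendible automorphisms,* in J. Noguchi et al. (editors), Geometric Complex Analysis (Hayama, 1995), World Scientific, (1996).

[11] A. Iannuzzi, *Induced local actions on taut and Stein manifolds,* Proc. Amer. Math. Soc., **131** (2003), 3839–3843.

[12] A. Iannuzzi, A. Spiro and S. Trapani, *Complexifications of holomorphic actions and the Bergman metric,* Internat. J. Math., **15** (2004), 735–747.

[13] G. Kempf and L. Ness, *The length of vectors in representation spaces,* Lecture Notes in Math., Springer, **732** (1979), 233–243.

[14] B. Krötz and R. J. Stanton, *Holomorphic extensions of representations: (I) automorphic functions,* Ann. of Math., **159** (2004), 641–724.

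[15] D. Luna, *Slices étales,* Bull. Soc. Math. France, Mémoire **33** (1973), 81–105.

[16] T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions,* Math. Z., **195** (1987), 197–204.

[17] R. S. Palais, *A global formulation of the Lie theory of transformation groups,* Mem. Amer. Math. Soc., **22** (1957).

[18] M. Rosenlicht, *Some basic theorems on algebraic groups,* Amer. J. Math., **78** (1956), 401–443.

[19] D. M. Snow, *Reductive group actions on Stein spaces,* Math. Ann., **259** (1982), 79–97.
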